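\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\gm}{\mathbf g}
\newcommand{\nn}{\mathbf n}
\newcommand{\Ah}{\widehat A}
\newcommand{\II}{\mathrm{II}}

\title{Higher genera for proper actions of arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Lie group acting properly and cocompactly on an oriented manifold $M$. We prove that if $M$ has a $G$-invariant metric of positive scalar curvature and its universal cover is spin, then all the higher $\Ah$-genera defined by the differentiable cohomology of $G$ vanish. No hypothesis is made on $G$. We also prove the $G$-homotopy invariance of the higher signatures under an assumption on $\pi_0(G)$ alone, which holds in particular whenever $\pi_0(G)$ is finite.
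\end{abstract}

\maketitle

\section{Introduction}

In \cite{PP} Piazza and Posthuma attached higher signatures and higher $\Ah$-genera to proper actions of a Lie group $G$. They proved the expected properties of these numbers when $G$ has finitely many components, has the rapid decay property (RD), and has a non-positively curved quotient $G/K$ by a maximal compact subgroup. Our purpose is to go beyond all three hypotheses. We work in the following setting:
\begin{itemize}
\item $G$ is a second countable Lie group, with identity component $G_0$ and group of components $\Gamma=G/G_0$;
\item $M$ is an oriented $n$-manifold with a smooth, proper, cocompact, orientation preserving action of $G$.
\end{itemize}

Put $\delta(g)=|\det{\rm Ad}(g)|$. Let $H^\bullet_{\rm diff}(G;\delta)$ be the cohomology of the complex of smooth functions $\alpha:G^{k+1}\to\RR$ satisfying $\alpha(gg_0,\dots,gg_k)=\delta(g)\alpha(g_0,\dots,g_k)$. A cut-off function $\chi$ on $M$ turns a cocycle $\alpha$ into a closed form $\Phi_M(\alpha)$, the van Est form, and we set
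\begin{equation}\label{genera}
\sigma(M,\alpha)=\int_M\chi\,L(M)\wedge\Phi_M(\alpha),\qquad
\Ah(M,\alpha)=\int_M\chi\,\Ah(M)\wedge\Phi_M(\alpha).
\end{equation}
The twist by $\delta$ makes these numbers independent of $\chi$ and of the invariant metric. It is trivial for unimodular groups, hence for groups with (RD). For the groups of \cite{PP}, the numbers \eqref{genera} are the higher genera studied there.

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ and $M$ be as above and let $\alpha\in H^\bullet_{\rm diff}(G;\delta)$.
\begin{itemize}
\item[$(i)$] Suppose that the Baum--Connes assembly map of $\Gamma$ is rationally injective for all separable coefficient algebras. Then $\sigma(M,\alpha)$ is invariant under orientation preserving $G$-homotopy equivalences.
\item[$(ii)$] If $M$ has a $G$-invariant metric of positive scalar curvature and the universal cover of each component of $M$ is spin, then $\Ah(M,\alpha)=0$.
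\end{itemize}
\end{theorem}

Part $(ii)$ holds for every Lie group. Its spin hypothesis cannot be dropped, as $\mathbb CP^2$ shows. The hypothesis in $(i)$ holds if $\Gamma$ is finite, and more generally if $\Gamma$ embeds coarsely in Hilbert space \cite{STY}, for instance if it is amenable, hyperbolic or linear \cite{GHW}. We do not prove $(i)$ for all $G$. That statement contains the Novikov conjecture, and our hypothesis is not always satisfied \cite{OAI2}.

The closest earlier work on $(ii)$ is very recent. Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ} proved it for \emph{free} actions of \emph{discrete} groups, building on OpenAI's theorem that closed manifolds of positive scalar curvature are rationally inessential \cite{OAI}. A general $G$ need not have a cocompact torsion-free discrete subgroup, so one cannot pass to a closed quotient and quote their result. For discrete groups acting with finite stabilizers, $(ii)$ settles the case of the identity element in a conjecture of Guo and Mathai \cite[Conjecture 1.1]{GM}. That conjecture was verified in \cite{GM,Guo} for products of classes of degree at most two.

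The proof has four steps.
\begin{enumerate}
\item We construct a principal $G$-bundle $P\to B$ and an equivariant chain map, of finite length, from tuples of elements of $G$ to currents on $P$. The dimension of $B$ grows at most exponentially with the diameter $R$ of the tuples.
\item With this chain map we write each higher genus as a real combination of ordinary indices on $Z=(M\times P)/G$. Together with Fukumoto's theorem \cite{Fuk} this gives $(i)$.
\item The twisting bundles in (2) are pulled back by functions whose supports have multiplicity $m\le e^{O(R)}$. We enlarge the metric on the fibres of $Z\to B$ until these functions, suitably perturbed, vary arbitrarily slowly. This costs $O(R^{-2}\log m)=O(R^{-1})$ in weighted scalar curvature.
\item The Lichnerowicz formula then shows that the indices in (2) vanish, which gives $(ii)$.
\end{enumerate}

Step (1) is what allows us to treat an arbitrary Lie group. The use of a family of copies of $M$ to detect a group cocycle goes back to \cite{CGM}, and is also the starting point of \cite{OAI,MWXYZ}. The strategy of step (3) is that of \cite{OAI,MWXYZ}: one graph for each function, telescoping inverse metrics, repeated passes, and a logarithmic cost. It descends from the use of Jang's equation in \cite{SY}. We need the cost to depend on the multiplicity of the supports rather than on the number of functions, so we give a complete proof.

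\section{Preliminaries: proper actions and the van Est map}

\subsection{Proper actions}
Fix a left Haar measure $dg$, and let $X$ be a proper $G$-manifold. A \emph{cut-off function} is a smooth $\chi\ge0$ whose support meets every $G$-compact set in a compact set, with $\int_G\chi(g^{-1}x)\,dg=1$ for all $x$. There is one supported in any open set whose translates cover $X$.

The formula $\nu(x)=\chi(g^{-1}x)\,dg$ identifies cut-off functions with smooth equivariant maps from $X$ to probability densities on $G$, with locally uniformly compact supports. We call $\nu$ a cut-off as well. Cut-offs form a convex set and pull back along $G$-maps.

A form $\theta$ is \emph{$\delta$-invariant} if $g^*\theta=\delta(g)\theta$. We write $\pi_!$ for integration along the fibres of a submersion $\pi$. It applies to forms twisted by the orientation line of the fibres.

\begin{lemma}\label{int}
Let $\pi:X\to Y$ be a $G$-invariant submersion. Consider $\delta$-invariant twisted forms $\theta$ whose support is $G$-compact over compact subsets of $Y$. The map $\theta\mapsto\pi_!(\chi\theta)$ does not depend on $\chi$ and commutes with $d$ up to sign.
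\end{lemma}

\begin{proof}
Let $\beta$ be either another cut-off function or $d\chi$. Insert $1=\int\chi(g^{-1}x)\,dg$, substitute $x\mapsto gx$, and use $\int F(g)\delta(g)\,dg=\int F(g^{-1})\,dg$. This gives
\[
\pi_!(\beta\wedge\theta)=\pi_!\Big(\chi\Big(\int_G(g^{-1})^*\beta\,dg\Big)\wedge\theta\Big).
\]
The inner integral is $1$ in the first case and $0$ in the second.
\end{proof}

\subsection{The van Est map}
Let $T_j$ be the space of compactly supported smooth densities on $G^{j+1}$. These spaces form a complex of $G$-modules, with $\partial$ the alternating sum of the integrations over one variable. A cocycle $\alpha$ of degree $k$ is a functional on $T_k$ that vanishes on $\partial T_{k+1}$.

A cut-off $\nu$ on $X$ defines equivariant $T_j$-valued $j$-forms
\[
\nu^{[j]}=\nu\otimes d\nu\otimes\cdots\otimes d\nu .
\]
Since $\nu$ has mass $1$ and $d\nu$ has mass $0$,
\begin{equation}\label{dnu}
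d\nu^{[j]}=\partial\nu^{[j+1]} .
\end{equation}
Hence $\Phi^\nu(\alpha)=\alpha(\nu^{[k]})$ is closed and $\delta$-invariant. This is the van Est form of \cite[\S2]{PP}. Interpolating linearly between two cut-offs on $X\times[0,1]$ shows that its class among $\delta$-invariant forms does not depend on $\nu$. We write it $\Phi_X(\alpha)$. By Lemma \ref{int}, the numbers \eqref{genera} are well defined.

\section{Thom forms and compactly supported classes}

\subsection{A chain map of finite length}
For a manifold $X$, let $\D_j(X)$ be the space of compactly supported smooth forms of degree $\dim X-j$, twisted by the orientation line. We regard them as $j$-currents, with boundary $\partial=(-1)^jd$. The complex $\D_\bullet(X)$ is covariant for submersions and computes $H_\bullet(X;\RR)$.

Weil's proof of the de Rham theorem \cite{Weil} gives a \emph{continuous} chain homotopy equivalence between $\D_\bullet(X)$ and the simplicial chains of the nerve of a good cover. Consequently there is a continuous linear map $\eta$ with $\partial\eta c=c$ for every boundary $c$.

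Let $\mathsf S\subset\Gamma$ be a finite symmetric set containing $1$. Call a non-empty set $\sigma\subset\Gamma$ \emph{small} if $\sigma^{-1}\sigma\subset\mathsf S$; then $|\sigma|\le|\mathsf S|$. Call a subset of $G$ small if its image in $\Gamma$ is small. Let $T^{\mathsf S}_\bullet\subset T_\bullet$ be the subcomplex of densities supported on small tuples.

\begin{proposition}\label{chain}
Let $\ell=(1+\dim G)|\mathsf S|$ and $r\ge2\ell+3$. There are an open set $B\subset\RR^r$, a principal $G$-bundle $P\to B$, and a continuous equivariant chain map
\[
\Theta:T^{\mathsf S}_\bullet\longrightarrow\D_\bullet(P)
\]
that preserves mass in degree $0$ and vanishes in degrees greater than $\ell$.
\end{proposition}

\begin{proof}
The space $BG$ has the homotopy type of a countable CW complex. Its $(\ell+1)$-skeleton is homotopy equivalent to a locally finite polyhedron of dimension $\ell+1$, which we embed properly in $\RR^r$. Let $B$ be an open regular neighbourhood of it, and let $P$ be the pull-back of the universal bundle, made smooth. Then $P$ is $\ell$-connected.

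\emph{An intermediate complex.} Let $K$ be a maximal compact subgroup of $G_0$. For $\gamma\in\Gamma$, the fibre $Q_\gamma$ of $G/K\to\Gamma$ is diffeomorphic to the Euclidean space $G_0/K$. For small $\sigma$ put $Q_\sigma=\prod_{\gamma\in\sigma}Q_\gamma$. The group $G$ acts properly on $\coprod_\sigma Q_\sigma$. Let $o(\sigma)$ be the orientation line of the simplex $\sigma$, and set
\[
L_j=\bigoplus_{\sigma\ \rm small}o(\sigma)\otimes\D_{j-|\sigma|+1}(Q_\sigma).
\]
This is the total complex of a double complex. One differential is the boundary of currents. The other is the alternating sum of the push-forwards to the faces of $\sigma$. Clearly $L_j=0$ for $j>\ell$.

Let $L(\sigma)$ be the subcomplex formed by $\sigma$ and its faces. By the Poincar\'e lemma, the mass $\D_\bullet(Q_{\sigma'})\to\RR$ is a continuous homotopy equivalence for each face $\sigma'$. Filtering by $|\sigma'|$, we see that $L(\sigma)$ is continuously homotopy equivalent to the simplicial chain complex of $\sigma$, hence to $\RR$. Thus $L(\sigma)$, augmented by the mass, has a continuous contraction $\eta_\sigma$.

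\emph{Equivariant lifting.} Let $\mathcal E$ be the space of compactly supported smooth sections of an equivariant bundle over a proper $G$-manifold with cut-off function $\chi$. The spaces $T_j^{\mathsf S}$ and $L_j$ are of this kind. Suppose that $\varphi$ is a continuous equivariant map from $\mathcal E$ to the boundaries of a complex, and that $\eta$ is as above. Put $\chi_g=\chi(g^{-1}\,\cdot\,)$ and
\begin{equation}\label{lift}
\widetilde\varphi(e)=\int_G g\,\eta\,g^{-1}\varphi(\chi_ge)\,dg .
\end{equation}
The integrand has compact support in $g$. The map $\widetilde\varphi$ is continuous and equivariant, and $\partial\widetilde\varphi=\varphi$.

We now construct a chain map $\theta:T^{\mathsf S}_\bullet\to L_\bullet$ that sends densities on tuples with image $\sigma\subset\Gamma$ into $L(\sigma)$. In degree $0$ take the push-forward along $G\to G/K$. In degree $j\ge1$ apply \eqref{lift} to $\varphi=\theta_{j-1}\partial$, with $\eta_{g^{-1}\sigma}$ in place of $\eta$ on the summand with image $\sigma$. This is allowed, because $\varphi$ maps that summand to cycles of the augmented complex $L(\sigma)$.

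Finally, $\D_\bullet(P)$ augmented by the mass is exact up to degree $\ell$. So \eqref{lift} produces, degree by degree, a mass preserving equivariant chain map $L_\bullet\to\D_\bullet(P)$. Let $\Theta$ be the composite.
\end{proof}

\subsection{The Thom form}
Let $X$ be a proper $G$-manifold with a smooth $G$-map $p:X\to P$. Let $\nu$ be a cut-off on $X$ such that every $\supp\nu(x)$ is small. As $\nu\ge0$, the derivative $d\nu(x)$ is supported in $\supp\nu(x)$. So $\nu^{[j]}$ takes values in $T_j^{\mathsf S}$.

We regard $\Theta_j\nu^{[j]}$ as an invariant twisted form on $X\times P$ of bidegree $(j,\dim P-j)$. By \eqref{dnu},
\[
d\big(\Theta_j\nu^{[j]}\big)=\partial\Theta_{j+1}\nu^{[j+1]}+\partial\Theta_j\nu^{[j]} .
\]
Therefore the form
\[
\Theta^\nu=({\rm id},p)^*\sum_{j=0}^\ell(-1)^j\,\Theta_j\nu^{[j]}
\]
on $X$ is closed and invariant, of degree $\dim P$. It is natural for $G$-maps over $P$. Since $B$ is oriented, $\Theta^\nu$ is twisted by the orientation line of the $G$-orbits, so it can be integrated along them.

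\subsection{The class associated to a cocycle}\label{class}
Let $E$ be a second countable, locally compact, proper and cocompact $G$-space, and let $\alpha$ be a cocycle of degree $k$. Suppose given $R>0$, a function $0\le f\in C_c(E)$ and a subset $\mathcal N\subset G$ such that
\begin{equation}\label{data}
(\lambda\supp f)_{\lambda\in\mathcal N}\ \text{is locally finite},\qquad
\max_{\lambda\in\mathcal N}f(\lambda^{-1}x)\ge4R\quad\text{for all }x\in E.
\end{equation}
Such data always exist. Indeed, choose a closed discrete $\mathcal N$ with $\mathcal NC_1=G$ and $C_1$ compact, and a compact $C_2$ with $GC_2=E$. Then take $f\ge4R$ on $C_1C_2$.

Let $\mathsf S$ be the image in $\Gamma$ of $\{g:g\supp f\cap\supp f\neq\emptyset\}$. Take $P\to B$ and $\Theta$ from Proposition \ref{chain}, with $k+r$ even. Let
\[
\pi:Y=(E\times P)/G\longrightarrow B
\]
be the associated bundle.

\emph{Supports.} Fix a smooth probability density $\nu_0$ on $G$, supported in a compact symmetric neighbourhood $N_0\subset G_0$ of the identity. Put $C=N_0\supp f$. We say that a density on $G$ is \emph{centred at} $x\in E$ if it is supported in $\{g:g^{-1}x\in C\}$. Its support is then small.

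\begin{lemma}\label{support}
There is a compact set $Y_0\subset Y$ with the following property, for all $X$, $p$ and $\nu$ as above. If $\nu(w)$ is centred at $x$ and $[x,p(w)]\notin Y_0$, then $\Theta^\nu$ vanishes at the point $w\in X$.
\end{lemma}

\begin{proof}
By invariance we may assume $x\in C$. Then $\nu(w)$ is supported in the compact set $\{g:gC\cap C\ne\emptyset\}$. By continuity, $\Theta$ maps all densities on tuples from this set to forms supported in one compact set $C_P\subset P$. Let $Y_0$ be the image of $C\times C_P$.
\end{proof}

\emph{Coordinates.} Choose a locally finite open cover $(O_a)$ of $B$, of multiplicity at most $r+1$, with sections $s_a:O_a\to P$. Choose $\varrho_a\in C_c^\infty(O_a)$ with $0\le\varrho_a\le1$ and $\max_a\varrho_a=1$. For a label $i=(a,\lambda)$ with $\lambda\in\mathcal N$, define an equivariant map $g_i:P|_{O_a}\to G$ by $g_i(gs_a(b))=g\lambda$. Put
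\begin{equation}\label{fi}
f_i([x,p])=\varrho_a(b)\,f\big(g_i(p)^{-1}x\big),\qquad p\in P_b .
\end{equation}
The supports of the $f_i$ are compact and locally finite in $Y$, and $\max_if_i\ge4R$ everywhere.

Let $Y_1$ be a compact neighbourhood of $Y_0$, and let $I_0$ be the set of labels whose supports meet $Y_1$. Let $Y_2$ be any compact set containing these supports in its interior, and let $I$ be the finite set of labels whose supports meet $Y_2$. Put $F=(f_i)_{i\in I}:Y\to\RR^I$.

Call $z\in\pi^{-1}(b)$ a \emph{witness} for $(b,y)\in B\times\RR^I$ if $\|y-F(z)\|_\infty<2R$. Let $U$ be the set of pairs $(b,y)$ that have a witness and satisfy $\max_iy_i>2R$. Let $V\subset U$ consist of those with a witness outside $Y_0$. Both sets are open in $B\times\RR^I$.

Choose a smooth function $\vartheta$ that vanishes on $(-\infty,2R]$ and is positive elsewhere. On $U$ put $\rho_i=\vartheta(y_i)/\sum_j\vartheta(y_j)$. Observe that
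\begin{equation}\label{witness}
\rho_i(b,y)\ne0\ \Longrightarrow\ f_i(z)>0\ \text{ for every witness $z$ of }(b,y).
\end{equation}
Hence
\[
\nu(p,y)=\sum_{i\in I}\rho_i(b,y)\,g_i(p)_*\nu_0
\]
is a well defined cut-off on the principal $G$-bundle $P\times_BU\to U$. Moreover $\nu(p,y)$ is centred at $x$ whenever $[x,p]$ is a witness.

Let $c$ be the integral of $\chi\,\Phi^\nu(\alpha)\wedge\Theta^\nu$ along the orbits of this bundle. By Lemmas \ref{int} and \ref{support}, $c$ is a closed form on $U$, of even degree $k+r$, that vanishes on $V$.

Consider the compact sets
\[
\begin{aligned}
A_0&=\{(\pi(z),y):z\in Y_2,\ \|y-F(z)\|_\infty\le R\}\subset U,\\
A_1&=\{(\pi(z),y):z\in Y_2\setminus{\rm int}\,Y_1,\ \|y-F(z)\|_\infty\le R\}\subset V .
\end{aligned}
\]
Choose a pair of finite polyhedra $(A,A')\subset(U,V)$ with $A_0\subset{\rm int}\,A$ and $A_1\subset{\rm int}\,A'$. The Chern character is a rational isomorphism, so
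\begin{equation}\label{chern}
[c]=\sum_la_l\ch\xi_l\ \text{ in }H^{\rm even}(A,A';\RR),\qquad a_l\in\RR,\quad\xi_l\in K^0(A,A').
\end{equation}
Pull back along $(\pi,F):(Y_2,Y_2\setminus{\rm int}\,Y_1)\to(A,A')$. We obtain compactly supported classes on $Y$, written $c_Y$ and $\xi_{l,Y}$, with $c_Y=\sum_la_l\ch\xi_{l,Y}$. They do not change if $F$ is perturbed by at most $R$ in each coordinate.

\begin{proposition}\label{formula}
Let $\psi:M\to E$ be a continuous $G$-map, let $Z=(M\times P)/G$, and let $\psi_Z:Z\to Y$ be the induced proper map. For every polynomial $\mathcal P$ in the Pontryagin classes,
\[
\int_Z\mathcal P(Z)\wedge\psi_Z^*c_Y=\pm\int_M\chi\,\mathcal P(M)\wedge\Phi_M(\alpha).
\]
The sign depends only on $n$, $k$, $r$ and $\dim G$.
\end{proposition}

\begin{proof}
Choose a smooth $F':Z\to\RR^I$ within $R$ of $F\circ\psi_Z$. On $\psi_Z^{-1}({\rm int}\,Y_2)$, the form $(\pi,F')^*c$ represents $\psi_Z^*c_Y$. It is the orbit integral of $\chi\,\Phi^{\nu'}(\alpha)\wedge\Theta^{\nu'}$, where $\nu'$ is the pulled back cut-off on the corresponding open part of $M\times P$. The density $\nu'(x,p)$ is centred at $\psi(x)$.

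Let $\nu_M$ come from a cut-off function $\chi_M$ on $M$ supported in $\psi^{-1}\{f>0\}$. Then $\nu_M(x)$ is also centred at $\psi(x)$, and so are all its convex combinations with $\nu'(x,p)$. By Lemma \ref{support} and the homotopy formula, replacing $\nu'$ by $\nu_M$ changes $\Phi^{\nu'}(\alpha)\wedge\Theta^{\nu'}$ by the differential of a $\delta$-invariant form supported over $\psi_Z^{-1}(Y_0)$.

The pull-back of $TZ$ to $M\times P$ is equivariantly isomorphic to $TM\oplus\RR^r$. Hence $\mathcal P(Z)$ pulls back to $\mathcal P(M)$, up to the differential of an invariant form. By Lemma \ref{int}, the left-hand side equals
\[
\pm\int_{M\times P}\chi_M\,\mathcal P(M)\wedge\Phi^{\nu_M}(\alpha)\wedge\Theta^{\nu_M}.
\]
Only the term $\Theta_0\nu_M(x)$ has top degree along $P$, and its mass is $1$.
\end{proof}

\section{Deformations of the metric}

\subsection{Weighted scalar curvature}
For a metric $\gm$ and a function $\omega$, put
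\[
\Sc(\gm,\omega)=\Scal_\gm-2\Delta\omega-|d\omega|^2,\qquad\Delta={\rm div}\,\nabla .
\]
Let $v$ be a smooth function. Where $t=|dv|$ is positive, let $\nn=\nabla v/t$, and let $\II$ be the second fundamental form of the level sets $\Sigma$. Put $H={\rm div}\,\nn+\partial_\nn\omega$.

\begin{lemma}\label{level}
Where $dv\neq0$,
\[
\Sc(\gm,\omega)=\Sc(\gm|_\Sigma,\omega-\log t)-|\nabla^\Sigma\log t|^2-|\II|^2-H^2-2\partial_\nn H .
\]
\end{lemma}

\begin{proof}
Write $H_0={\rm div}\,\nn$. The level sets move with speed $1/t$, so
\begin{equation}\label{riccati}
\partial_\nn H_0=-t\Delta_\Sigma(1/t)-|\II|^2-{\rm Ric}(\nn,\nn).
\end{equation}
With the Gauss equation this gives
\[
\Scal_\gm=\Scal_\Sigma-|\II|^2-H_0^2-2\partial_\nn H_0+2\Delta_\Sigma\log t-2|\nabla^\Sigma\log t|^2 .
\]
Now substitute
\[
\Delta\omega=\Delta_\Sigma\omega-\langle\nabla^\Sigma\log t,\nabla^\Sigma\omega\rangle+\partial_\nn\partial_\nn\omega+H_0\partial_\nn\omega
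\]
and $|d\omega|^2=|\nabla^\Sigma\omega|^2+(\partial_\nn\omega)^2$, and complete the squares.
\end{proof}

\subsection{One function}
Fix $\Lambda\ge1$. Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[1,\infty)$, with $\tau^2\zeta'(\tau)\le1$. For $\tau\ge0$ put
\[
\mu(\tau)=\Lambda\int_0^\infty\zeta(\tau+x)e^{-\Lambda x}\,dx .
\]
Then $0<\mu\le1$, with $\mu=1$ on $[1,\infty)$ and $\mu\le e^{-\Lambda/8}$ on $[0,\frac18]$. Also $0\le\mu'\le\Lambda\mu$ and $\tau^2\mu'\le1$. Define
\[
\phi=\frac{\tau\mu}{1+\tau},\qquad W=(1-\phi)^{-1/2},\qquad
\kappa=\frac1{1+\tau}+\frac{\tau\mu'}{\mu},\qquad
\gamma=\frac1{(1+\tau)\kappa}.
\]
Note that $\kappa=\tau\phi'/\phi$ and $W^2\le1+\tau$. With $\tau=t^2$, the properties of $\mu$ give
\begin{equation}\label{profile}
\frac1{3\Lambda}\le\gamma\le1,\qquad\frac\tau{W^2}\le1,\qquad
0\le\frac{d\log W}{d\log t}=\phi W^2\kappa\le\frac{\tau\mu}{1+\tau}+\tau^2\mu'\le2 .
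\end{equation}

Given a function $f$ and a number $w>0$, we consider the equation
\begin{equation}\label{pde}
\Delta v+\frac{\kappa-1}{\tau}\,\nabla^2v(\nabla v,\nabla v)+\langle d\omega,dv\rangle
=\frac{24\Lambda}{w}\sqrt{1+\tau}\,\tan s ,
\end{equation}
where $\tau=|dv|^2$ and $s=(v-f)/w$, with $|s|<\pi/2$. The coefficient $(\kappa-1)/\tau$ is smooth in $\tau\geq 0$. The principal part has eigenvalues $1$ and $\kappa>0$, so the equation is elliptic.

Where $dv\ne0$, division by $t$ turns \eqref{pde} into
\begin{equation}\label{pde2}
H+z=h,\qquad z=\kappa\,\partial_\nn\log t,\qquad h=\frac{24\Lambda}{w}\,\beta\tan s,\qquad\beta=\sqrt{1+1/\tau}.
\end{equation}
Since $d\log\beta/d\log t=-\gamma\kappa$, we have
\begin{equation}\label{dh}
\partial_\nn h=-\gamma hz+\frac{24\Lambda}{w^2}\,\beta\,(1+\tan^2s)(t-\partial_\nn f).
\end{equation}

\begin{lemma}\label{exist}
On a closed manifold, equation \eqref{pde} has a unique smooth solution. It depends smoothly on smooth families of data $(\gm,\omega,f)$, and it is zero if $f=0$.
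\end{lemma}

\begin{proof}
The right-hand side is strictly increasing in $v$. So comparison at an extremum of the difference of two solutions gives uniqueness. For the same reason the linearized operator is invertible on H\"older spaces, which gives smooth dependence.

For existence we use the continuity method along $xf$, $x\in[0,1]$, starting from $v=0$. Only a priori estimates are needed, and those below are uniform in $x$.

At a maximum of $s$ we have $dv=df$ and $\nabla^2v\le\nabla^2f$. Hence $\tan s$ is bounded above in terms of the data. Likewise it is bounded below.

At a positive maximum of $t$ we have $z=0$, $\partial_\nn z\le0$, $\Delta_\Sigma(1/t)\ge0$ and $\nabla_\nn\nn=\nabla^\Sigma\log t=0$. So \eqref{riccati} and \eqref{pde2} give
\[
\partial_\nn h\le\partial_\nn H\le|{\rm Ric}|+|\nabla^2\omega| .
\]
If $t\ge|df|$ at that point, then \eqref{dh} gives $\partial_\nn h\ge24\Lambda w^{-2}(t-|df|)$. Thus $t$ is bounded.

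The equation is now uniformly elliptic with bounded smooth coefficients. The H\"older gradient estimate \cite[Theorem 13.6]{GT} and the Schauder estimates bound all derivatives of $v$.
\end{proof}

With $v$ the solution, define a smooth metric and a smooth weight by
\[
\gm'=\gm+\frac{\mu}{1+(1-\mu)\tau}\,dv\otimes dv,\qquad\omega'=\omega-\log W .
\]
The new metric stretches the direction $\nn$ by the factor $W$ and agrees with $\gm$ on the level sets.

\begin{proposition}\label{one}
We have $\gm'\ge\gm$, $|v-f|<\pi w/2$ and $|dv|_{\gm'}\le1$. At every point where $|df|_\gm<4$,
\begin{equation}\label{loss}
\Sc(\gm',\omega')\ge\Sc(\gm,\omega)-\frac{432\Lambda}{w^2}\Big(|df|_\gm^2-|df|_{\gm'}^2+e^{-\Lambda/8}|df|_\gm\Big).
\end{equation}
\end{proposition}

\begin{proof}
The bound on $|dv|_{\gm'}=t/W$ is in \eqref{profile}. On the interior of $\{dv=0\}$ nothing changes. By continuity it therefore suffices to prove \eqref{loss} where $dv\ne0$.

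For the new data we have $t'=t/W$, $\nn'=\nn/W$, $\II'=\II/W$ and $\omega'-\log t'=\omega-\log t$. By \eqref{profile}, $|\nabla^\Sigma\log t'|\le|\nabla^\Sigma\log t|$. Also $\partial_\nn\log W=(W^2-1)z$, so that
\[
H=h-z,\qquad H'=\frac{H-\partial_\nn\log W}{W}=\frac hW-Wz .
\]
We apply Lemma \ref{level} to both pairs. The derivatives of $z$ cancel, and we find
\begin{align*}
\Sc(\gm',\omega')-\Sc(\gm,\omega)&\ge H^2+2\partial_\nn H-H'^2-\frac2W\,\partial_\nn H'\\
&=\phi\,\big(h^2+W^2z^2+2hz+2\partial_\nn h\big).
\end{align*}
Now substitute \eqref{dh}. Since $W\ge1$ and $\beta\ge1$,
\[
h^2+W^2z^2+2(1-\gamma)hz\ge\gamma(2-\gamma)h^2\ge\frac{h^2}{3\Lambda}\ge\frac{192\Lambda}{w^2}\,\beta\tan^2s .
\]
As $t-\partial_\nn f>-4$, this absorbs the term with $\tan^2s$ in $2\partial_\nn h$. We are left with
\[
\Sc(\gm',\omega')-\Sc(\gm,\omega)\ge\frac{48\Lambda}{w^2}\,\phi\beta\,(t-\partial_\nn f).
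\]
If $\partial_\nn f\le t$, there is no loss. Suppose that $\partial_\nn f>t$.
\begin{itemize}
\item If $\tau\le\frac18$, then $\phi\beta\le\mu\le e^{-\Lambda/8}$.
\item If $\tau\ge\frac18$, then $\beta\le3$ and $\partial_\nn f>\frac13$. Hence
\[
\phi\beta\,\partial_\nn f\le9\phi(\partial_\nn f)^2=9\big(|df|^2_\gm-|df|^2_{\gm'}\big).
\]
\end{itemize}
In both cases \eqref{loss} follows.
\end{proof}

\subsection{Many functions}
In the next statement, metrics, differentials and curvatures are taken along the fibres.

\begin{theorem}\label{many}
Let $Z\to B$ be a smooth bundle with $n$-dimensional fibre and fibrewise metric $\gm$, and let $\Omega\subset Z$ be compact. Let $f_i\in C_c^\infty(Z)$ be finitely many functions with $|df_i|_\gm\le1$, each supported over a trivializing open set. Suppose that no point lies in more than $m$ of their supports, where $m\ge2$.

Then for all $R,\varepsilon>0$ there are a fibrewise metric $\gm'$ and smooth functions $\omega'$ and $v_i$ on $Z$ such that, on $\Omega$,
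\[
|v_i-f_i|\le R,\qquad|dv_i|_{\gm'}\le\varepsilon,\qquad
\Sc(\gm',\omega')\ge\Scal_\gm-10^6\,\frac{n\log m}{R^2}.
\]
\end{theorem}

\begin{proof}
\emph{Reduction to closed fibres.} Let $f$ have compact support over a trivializing set. Choose a relatively compact open subset $O$ of that set, over which $f$ is still supported. The support of $f$ and the part of $\Omega$ over $O$ lie in $O\times D$, for a compact subset $D$ of the fibre.

Embed a neighbourhood of $D$ in a closed manifold $N$ by doubling a smooth domain. Extend the current metric and weight from a neighbourhood of $D$ to smooth families on $N$ parametrized by $O$, and extend $f$ by zero. Solve \eqref{pde} on each copy of $N$. Multiply the changes in metric and weight by a bump function equal to $1$ near $D$, and transfer them to $Z$. These changes vanish on the fibres where $f=0$, so they extend by zero to all of $Z$. The metric increases, and the pointwise estimates of Proposition \ref{one} hold on $\Omega$.

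\emph{One pass.} Put $\Lambda=8\log m$ and $w_j=2^{-j}R/10$. Suppose that after $j$ passes we have a metric $\gm_j$, a weight, and functions $f_i^{(j)}$, with
\[
\supp f_i^{(j)}\subset\supp f_i,\qquad|df_i^{(j)}|_{\gm_j}\le3^{-j}\ \text{ on }\Omega .
\]
For $j=0$ these are the given data, with weight $0$. Choose a smooth $1$-Lipschitz function $\lambda_j$ that vanishes on $[-2w_j,2w_j]$ and satisfies $|\lambda_j(x)-x|\le3w_j$.

For each $i$ in turn, apply the construction above to the current metric and weight, with $f=3^{j+1}f_i^{(j)}$ and $w=3^{j+1}w_j$. Put
\[
f_i^{(j+1)}=\lambda_j(3^{-j-1}v).
\]
This function vanishes wherever $f_i^{(j)}$ does, so it is defined on all of $Z$. It differs from $f_i^{(j)}$ by at most $5w_j$. On $\Omega$ its differential has norm at most $3^{-j-1}$, in the new metric and in all later ones.

Let $\gm^{(0)}\le\gm^{(1)}\le\cdots$ be the metrics occurring in this pass, with $\gm^{(0)}=\gm_j$. The differences $\mathbf d_i=(\gm^{(i-1)})^{-1}-(\gm^{(i)})^{-1}$ are non-negative forms on covectors, and $\sum_i\mathbf d_i\le\gm_j^{-1}$. On $\Omega$, the function $f$ used at step $i$ has $|df|_{\gm_j}\le3$, so
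\[
\mathbf d_i(df,df)\le9\,{\rm tr}_{\gm_j}\mathbf d_i,\qquad\sum_i{\rm tr}_{\gm_j}\mathbf d_i\le n .
\]
At any point, at most $m$ of these functions have $df\ne0$. By \eqref{loss}, the whole pass lowers the weighted scalar curvature on $\Omega$ by at most
\[
\frac{432\Lambda}{w^2}\big(9n+3me^{-\Lambda/8}\big)\le432\cdot8\cdot12\cdot\frac{100}9\Big(\frac49\Big)^j\,\frac{n\log m}{R^2}.
\]

\emph{Conclusion.} The sum of these bounds over all $j\geq 0$ is less than $10^6nR^{-2}\log m$, and $\sum_j5w_j=R$. Stop when $3^{-j}\le\varepsilon$.
\end{proof}

\section{Index pairings and geometric applications}

Both genera vanish unless $4$ divides $n-k$, where $k=\deg\alpha$. We assume this from now on. The manifold $Z$ of Proposition \ref{formula} then has even dimension.

\subsection{Higher signatures and their $G$-homotopy invariance}
Recall that $K_*^{\rm top}(G)$ is the colimit of the groups $K^G_*(E)$ over the $G$-compact subsets $E$ of the universal proper $G$-space. We use two known results.
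\begin{itemize}
\item[(a)] If two even dimensional proper cocompact $G$-manifolds are related by an orientation preserving $G$-homotopy equivalence, then their signature operators have the same index in $K_0(C_r^*(G))$. This is due to Fukumoto \cite{Fuk}.
\item[(b)] There is a separable $\Gamma$-algebra $\mathcal A$, Morita equivalent to $C_r^*(G_0)$, with the following property. The assembly map $K^{\rm top}_*(G)\to K_*(C_r^*(G))$ is identified with an isomorphism $K_*^{\rm top}(G)\to K_*^{\rm top}(\Gamma;\mathcal A)$ followed by the assembly map of $\Gamma$ with coefficients in $\mathcal A$. This is the extension theorem of \cite{CE,CEO}. It applies because the preimages in $G$ of the finite subgroups of $\Gamma$ are almost connected, and so satisfy the Baum--Connes conjecture \cite{CEN}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
If $n$ is odd, replace $G$ and $M$ by $G\times\RR$ and $M\times\RR$, and replace $\alpha$ by $\alpha(g_0,\dots,g_k)(t_{k+1}-t_k)$. For a product cut-off, the new van Est form is $\Phi_M(\alpha)\wedge dt$. Neither $\Gamma$ nor the higher signature changes, so we may assume that $n$, $k$ and $r$ are even.

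Let $M'$ be related to $M$ by an orientation preserving $G$-homotopy equivalence. By (a), (b) and the hypothesis on $\Gamma$, there are a proper cocompact $G$-space $E$ and $G$-maps $\psi:M\to E$ and $\psi':M'\to E$ with
\begin{equation}\label{equal}
\psi_*[D_M^{\rm sign}]=\psi'_*[D_{M'}^{\rm sign}]\quad\text{in }K_0^G(E)\otimes\mathbb Q .
\end{equation}
Apply Subsection \ref{class} to $E$ and $\alpha$.

Passing to the associated family over $B$ gives a homomorphism
\[
K_0^G(E)\longrightarrow KK(C_0(Y),C_0(B)),
\]
natural in $E$; see \cite[Theorem 3.4]{Kas}. Take the Kasparov product with $\xi_{l,Y}$ on the left and with the Dirac class of $B$ on the right. This gives homomorphisms $\iota_l:K_0^G(E)\to\mathbb Z$.

By naturality and the families index theorem,
\[
\iota_l\big(\psi_*[D_M^{\rm sign}]\big)=\pm2^{n/2}\int_Z\widehat L(Z)\wedge\psi_Z^*\ch\xi_{l,Y}.
\]
Here the sign is universal, and the component of $\widehat L$ in degree $4j$ is $2^{-2j}L_j$. By \eqref{chern} and Proposition \ref{formula},
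\[
\sum_la_l\,\iota_l\big(\psi_*[D_M^{\rm sign}]\big)=\pm2^{k/2}\sigma(M,\alpha).
\]
The same identity holds for $M'$, with the same sign. Now \eqref{equal} gives $\sigma(M,\alpha)=\sigma(M',\alpha)$.
\end{proof}

\subsection{Higher $\Ah$-genera and $G$-metrics of positive scalar curvature}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
\emph{Step 1: reductions.} The genus is a finite sum over the orbits of components of $M$. Each term is the genus of one component for the action of its stabilizer. So we may assume that $M$ is connected.

Let $\widetilde G$ be the group of pairs formed by an element of $G$ and a lift of it to the universal cover $\widetilde M$ and to its spin structure. This is a Lie group covering $G$, and it acts properly and cocompactly on $\widetilde M$. A cut-off on $\widetilde M$ pushes forward to one on $M$. Hence the genus of $\widetilde M$ for the pull-back of $\alpha$ is a positive multiple of $\Ah(M,\alpha)$.

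We may therefore assume that $M$ is connected and has a $G$-equivariant spin structure. By cocompactness, the invariant metric $\gm$ is complete and satisfies $\Scal_\gm\ge s_0$ for some $s_0>0$.

\emph{Step 2: choice of the scale.} Fix $x_0\in M$ and let $R\ge1+{\rm diam}(M/G)$. Choose a smooth $f\ge0$ with $|df|\le1$, supported in the ball $B(x_0,6R)$, with $f\ge4R$ on $B(x_0,R)$. Choose $\mathcal N\subset G$ so that $\lambda\mapsto\lambda x_0$ enumerates a maximal $1$-separated subset of $Gx_0$. Then \eqref{data} holds for $E=M$. By the Bishop--Gromov inequality, the sets $\lambda\supp f$ have multiplicity at most $e^{O(R)}$.

Subdividing a geodesic shows that every $g$ with $\dist(x_0,gx_0)\le12R$ is a product of $O(R)$ elements of a fixed compact subset of $G$. That subset has finite image in $\Gamma$, so $|\mathsf S|\le e^{O(R)}$. Take $r\in\{2\ell+3,2\ell+4\}$ in Proposition \ref{chain}.

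The functions \eqref{fi} on $Y=Z$ are smooth, and their fibrewise differentials have norm at most $1$. Their supports have multiplicity at most $m$, where
\[
2\le m\le(r+1)e^{O(R)}=e^{O(R)}.
\]
We now fix $R$ so large that $10^6nR^{-2}\log m\le s_0/4$. We take for $Y_2$ a compact smooth domain $\Omega$.

The manifold $Z$ is spin, since its vertical tangent bundle is spin and $TB$ is trivial. By \eqref{chern} and Proposition \ref{formula}, it suffices to prove that
\begin{equation}\label{goal}
\int_Z\Ah(Z)\wedge\ch\xi_Y=0\qquad\text{for every }\xi\in K^0(A,A').
\end{equation}
Represent $\xi$ near $A_0$ by Hermitian bundles $\mathcal E^\pm$ with unitary connections, together with a unitary isomorphism $\varsigma:\mathcal E^+\to\mathcal E^-$ that is defined and parallel near $A_1$. The constants $C$ below may depend on all these choices, but not on $\varepsilon$.

\emph{Step 3: deformation.} Given $\varepsilon>0$, apply Theorem \ref{many} to the functions $f_i$, $i\in I$. The map
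\[
\Psi=\big(\pi,(v_i)_{i\in I}\big):(\Omega,\Omega\setminus{\rm int}\,Y_1)\longrightarrow(A_0,A_1)
\]
pulls $\xi$ back to $\xi_Y$.

Choose a horizontal distribution and give $Z$ the metric $\gm_T=\gm'\oplus T^2\pi^*\gm_{\RR^r}$. As $T\to\infty$, the function $\Sc(\gm_T,\omega')$ converges to its fibrewise counterpart, uniformly on $\Omega$. The horizontal derivatives of $\Psi$ tend to $0$. So for large $T$ we have, on $\Omega$,
\[
\Sc(\gm_T,\omega')\ge s_0/2,\qquad|d\Psi|\le C\varepsilon .
\]
Put $u=\sum_{i\in I\setminus I_0}\rho_i\circ\Psi$. Then $0\le u\le1$ and $|du|\le C\varepsilon$. By \eqref{witness}, $u=0$ on $Y_1$ and $u=1$ near $\partial\Omega$.

\emph{Step 4: the Dirac operator.} We use a potential in the manner of \cite{CZ}. Let $N$ be the double of $\Omega$, a closed spin manifold. Extend the metric, the weight $\omega'$, and the bundle $\Psi^*\mathcal E^-$ with its connection to $N$. Extend $\Psi^*\mathcal E^+$ by identifying it with $\Psi^*\mathcal E^-$ outside $Y_1$, through $\varsigma$. Extend $u$ by $1$.

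Let $D$ be the Dirac operator twisted by the resulting $\mathbb Z_2$-graded bundle. Its graded index is the integral in \eqref{goal}. Let $J$ be the product of the chirality operator with $\varsigma+\varsigma^*$. It is an odd self-adjoint involution, defined near $N\setminus{\rm int}\,Y_1$, that anticommutes with $D$.

Put $a=\sqrt{s_0}/4$ and $\rho=a\tan(bu)$, where $0<b<\pi/2$. Then $D+\rho J$ has the same index as $D$. For a section $\varphi$, integration by parts in $\int|\nabla\varphi-\frac12d\omega'\otimes\varphi|^2\ge0$ gives
\[
\int_N|\nabla\varphi|^2\ge-\frac14\int_N\big(2\Delta\omega'+|d\omega'|^2\big)|\varphi|^2 .
\]
Let $\mathcal R$ be the twisting curvature term in the Lichnerowicz formula. We obtain
\[
\|(D+\rho J)\varphi\|^2\ge\int_N\Big(\tfrac14\Sc(\gm_T,\omega')-|\mathcal R|+\rho^2-|d\rho|\Big)|\varphi|^2 .
\]

On $\Omega$ we have $|\mathcal R|\le C\varepsilon^2$ and $|d\rho|\le C\varepsilon(a^2+\rho^2)$, with $C$ independent of $b$. Fix $\varepsilon$ so small that $C\varepsilon\le1$ and $C\varepsilon^2<s_0/16$. The bracket is then larger than $s_0/8-s_0/16-a^2=0$ on $\Omega$, for every $b$.

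Outside ${\rm int}\,\Omega$, the function $\rho$ is the constant $a\tan b$. So the bracket is positive there too, once $b$ is close to $\pi/2$. Hence $D+\rho J$ is invertible, and \eqref{goal} follows.
\end{proof}

We close with the analogue, for proper actions, of the Gromov--Lawson conjecture on aspherical manifolds. The case of free actions of discrete groups is proved in \cite{OAI}.

\begin{corollary}
Let a Lie group $G$ act properly and cocompactly on a contractible manifold $M$. Then $M$ has no $G$-invariant metric of positive scalar curvature.
\end{corollary}

\begin{proof}
Passing to a subgroup of index at most two, we may assume that the orientation is preserved. The top degree form
\[
\theta=\Big(\int_G\delta(g)\chi(g^{-1}x)\,dg\Big)\,d{\rm vol}
\]
is positive and $\delta$-invariant. Since $M$ is contractible, the van Est map is an isomorphism onto the cohomology of $\delta$-invariant forms \cite{Cra}. So $[\theta]=[\Phi_M(\alpha)]$ for some $\alpha$, and $\Ah(M,\alpha)=\int_M\chi\theta>0$. As $M$ is spin, Theorem \ref{main}$(ii)$ applies.
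\end{proof}

\end{document}
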